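\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\scrF}{\mathscr F}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tw}{\mathbin{\widetilde\times}}

\title{Optimal cellular pavings and stratifications of convolution fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

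\begin{document}

\begin{abstract}
Haines proved that the fibers of convolution morphisms for a split reductive group are paved by products of affine spaces and tori. This article shows that tori of dimension at most $(r-1)N$ suffice, where $r$ is the number of factors and $N$ is the number of positive roots. For uncompactified convolution morphisms this bound is optimal for every group, every parahoric subgroup, and every $r$. If all factors but one are smooth Schubert varieties, no tori are needed. The second part determines exactly when all uncompactified fibers have cellular stratifications. Once the group has a simple factor of rank at least two, stratifying the fibers requires every stable birational type defined over the algebraic closure of the prime field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fix a field $k$, a split connected reductive $k$-group $G$ with $N$ positive roots, and a standard parahoric subgroup $\calP$ of the loop group $LG$. An element $w$ of the Iwahori--Weyl group $W$ determines a $\calP$-orbit $Y_\calP(w)$ in $\Fl_\calP=LG/\calP$, whose closure is the Schubert variety $X_\calP(w)$. We study the reduced fibers, over $k$-points, of the convolution morphisms
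\begin{equation}\label{conv}
Z_1\tw\cdots\tw Z_r\longrightarrow \Fl_\calP,\qquad Z_i\in\{Y_\calP(w_i),\,X_\calP(w_i)\}
\end{equation}
(see Sections~\ref{notation} and~\ref{review}). A fiber is called \emph{uncompactified} if $Z_i=Y_\calP(w_i)$ for all $i$, and \emph{compactified} if $Z_i=X_\calP(w_i)$ for all $i$.

By a \emph{cell of torus rank $q$} we mean a variety isomorphic to $\bbA^p\times\Gm^q$ for some $p$. A \emph{paving} of a variety is its partition into the successive differences of a finite filtration by closed subsets. A \emph{stratification} is a finite partition into irreducible locally closed subvarieties, each of which has a union of members as its closure. Either kind of partition is \emph{cellular} if its members are cells.

Haines \cite[Theorem~1.1, Corollary~1.2]{Hai25} proved that all uncompactified and all compactified fibers have cellular pavings. He observed that tori cannot be avoided in the uncompactified case \cite[Remarks~6.6, 6.7]{Hai25}, but his theorem does not bound their dimensions. He also pointed out that it does not provide the closure relations of a stratification. We settle both matters for uncompactified fibers, and begin with the first.

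\begin{thm}\label{thmA}
Let $G$, $\calP$, and $r\geq1$ be arbitrary.
\begin{enumerate}
\item[(a)] Let $d$ be the number of indices $i$ for which $Z_i$ is not a smooth projective variety. Every fiber of \eqref{conv} is paved by cells of torus rank at most $\max(d-1,0)\,N$.
\item[(b)] There is an uncompactified fiber with $r$ factors, every cellular paving of which contains a cell of torus rank at least $(r-1)N$.
\end{enumerate}
\end{thm}

Thus the best bound for uncompactified fibers with $r$ factors is exactly $(r-1)N$. For $d\leq 1$, part~(a) gives pavings by affine spaces. This includes the known cases of simple reflections \cite[Theorem~2.5.2]{dCHL18} and of minuscule cocharacters \cite[Corollary~1.2]{Hai06}. Part~(a) combines Haines's induction with theorems of Lusztig and Bia\l ynicki-Birula. The main work lies in part~(b), which concerns all pavings, however they are constructed.

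We turn to closure relations. Dudas \cite{Dud08} showed that Deodhar's decomposition \cite{Deo85} of an open Richardson variety need not be a stratification; see also \cite{AP26}. This leaves open whether a better choice of cells could give one. For convolution fibers the answer is as follows.

\begin{thm}\label{thmB}
Suppose that $G$ is not a torus and that $r\geq2$. Let $\calP$ be arbitrary.
\begin{enumerate}
\item[(a)] All uncompactified fibers with $r$ factors have cellular stratifications if and only if $r=2$ and every simple factor of $G$ has type $A_1$.
\item[(b)] If $G$ has a simple factor of rank $n$ with $n+r\geq6$, then some compactified fiber with $r$ factors has no cellular stratification. In particular, this holds whenever $r\geq5$.
\end{enumerate}
\end{thm}

One may try to recover the closure relations by allowing more kinds of strata. A small enlargement suffices in rank one, and there is no such remedy otherwise. Write $\Conf_m(C)$ for the variety of $m$-tuples of distinct points of a curve $C$.

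\begin{thm}\label{thmC}
Let $\calP$ be arbitrary.
\begin{enumerate}
\item[(a)] If every simple factor of $G$ has type $A_1$, then every fiber of \eqref{conv} is stratified by finite products of varieties $\Conf_m(\bbA^1)$ and $\Conf_m(\Gm)$. If $r=2$, only $m\leq1$ is needed.
\item[(b)] Suppose that $G$ has a simple factor of rank at least two and that $k$ is algebraically closed. Let $V$ be an irreducible variety defined over the algebraic closure of the prime field. For all large $r$, there are an uncompactified and a compactified fiber with $r$ factors such that every stratification of either one has a stratum stably birational to $V$.
\end{enumerate}
\end{thm}

Let $U$ be the unipotent radical of a Borel subgroup, and let $x_\lambda$ be the point of the affine Grassmannian attached to a cocharacter $\lambda$. Cellular pavings of the Mirkovi\'c--Vilonen intersections $LU x_\lambda\cap L^+G\,x_\mu$ were constructed by Cass, van den Hove, and Scholbach \cite[Theorem~1.2]{CvdHS22}, refining \cite{GL05}, and by Haines \cite{Hai25,Hai26}. Our results show how far these can be improved.

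\begin{cor}\label{corD}
The Mirkovi\'c--Vilonen intersections of $G$ are paved by cells of torus rank at most $N$, and this bound is optimal. They all have cellular stratifications if and only if every simple factor of $G$ has type $A_1$.
\end{cor}

Our results for compactified fibers are less complete. We do not determine the optimal torus rank when two or more factors are singular, and we do not claim that the range in Theorem~\ref{thmB}(b) is the largest possible.

\subsection*{Leitfaden}
Sections~\ref{notation} and~\ref{review} collect standard facts. Section~\ref{upper} proves Theorem~\ref{thmA}(a) together with a dimension estimate. Section~\ref{star} contains the central construction. It produces an irreducible component of a fiber which is a bundle of affine spaces over a space of tuples of flags in $G/B$, and which meets other components wherever the flags are in special position. We apply it three times, using a logarithmic form in Section~\ref{lower}, a count of invertible functions in Section~\ref{units}, and configurations of points and lines in Section~\ref{universal}. Corollary~\ref{corD} is deduced in Section~\ref{MV}.

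\section{Notation}\label{notation}

All varieties, fibers, and intersections carry their reduced structure, and we describe morphisms on geometric points. Choose a split Borel pair $B=TU\supset T$, with roots $\Phi\supset\Phi^+$, Weyl group $W_0$, and longest element $w_0$. Let $2\rho^\vee$ be the sum of the positive coroots. Points of $\scrF=G/B$ are called \emph{flags}. Two flags are \emph{opposite} if their relative position is $w_0$. Put $b^+=eB$ and $b^-=w_0B$.

Let $K=L^+G$, and let $\calB\subset K$ be the Iwahori subgroup lying over $B$. We write $e_\calP$ for the base point of $\Fl_\calP$, and $o$ for the base point of $\Gr=\Fl_K$. Let $W_\calP\subset W$ be the finite reflection group attached to $\calP$, and let $N_\calP=\dim\calP/\calB$ be the number of its reflections. Two points of $\Fl_\calP$ have a relative position $\inv(x,x')\in W_\calP\backslash W/W_\calP$. The stabilizer in $LG$ of a point $x$ of any partial affine flag variety is denoted by $\calP_x$.

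The $T$-fixed points of $\Fl_\calP$ are the $we_\calP$ with $w\in W$; we call them simply \emph{fixed points}. Choose a point in the facet of $\calP$, taking the origin for $K$, and move it by $W$. This assigns a point of the standard apartment to each fixed point $x$, so an affine root $a=\alpha+n$ has a value $a(x)=\alpha(x)+n$. The affine root group $U_a=\{u_\alpha(ct^n)\}$ lies in $\calP_x$ exactly when $a(x)\geq0$.

We use the following standard facts; see \cite{BT72,BT84} and \cite[Section~3]{dCHL18}. In the first two, the points may lie in different partial affine flag varieties.
\begin{enumerate}
\item[(P1)] Any two points can be moved simultaneously to fixed points by an element of $LG$. If $x,x'$ are fixed points, then $\calP_x\cap\calP_{x'}$ is topologically generated by $L^+T$ and the $U_a$ with $a(x),a(x')\geq0$. In particular, it is connected.
\item[(P2)] If $x,x'$ are fixed points, the orbit $\calP_xx'$ is smooth and irreducible. The product, in any order, of the $U_a$ with $a(x)\geq0>a(x')$ is a group which maps isomorphically onto an open neighborhood of $x'$ in this orbit. This neighborhood is the whole orbit if $\calP_x$ is an Iwahori subgroup. We write $\delta(x,x')=\dim\calP_xx'$ for the number of these affine roots.
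\item[(P3)] The projection $LG\to\Fl_\calP$ has sections locally in the Zariski topology.
\end{enumerate}

\section{Convolution fibers as spaces of chains}\label{review}

If $Z\subset\Fl_\calP$ is $\calP$-stable and $x=ge_\calP$, put $xZ=gZ$. The source of \eqref{conv} is the variety of \emph{chains} $x_\bullet=(x_0,\dots,x_r)$ with $x_0=e_\calP$ and $x_i\in x_{i-1}Z_i$, and the morphism sends $x_\bullet$ to $x_r$. After translation by $LG(k)$, the chains with any two prescribed $k$-rational endpoints form a fiber. Every fiber is isomorphic to one over a fixed point $ve_\calP$.

Let $Z_i^\vee$ be obtained from $Z_i$ by replacing $w_i$ with $w_i^{-1}$. Reading chains backwards identifies the fibers for $(Z_1,\dots,Z_r)$ with those for $(Z_r^\vee,\dots,Z_1^\vee)$. If $Z_i$ is smooth and projective, then so is $Z_i^\vee$. Indeed, by (P3) the preimage of $Z_i$ in $LG$ is locally the product of $Z_i$ with the pro-smooth group $\calP$. It is therefore reduced, and it is closed and locally formally smooth exactly when $Z_i$ is projective and smooth. Inversion exchanges the preimages of $Z_i$ and $Z_i^\vee$.

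\begin{lem}[{cf.\ \cite[Proposition~5.3]{Hai25}}]\label{triv}
If $C$ is a locally closed subvariety of $\calB ue_\calP$, its preimage under \eqref{conv} is isomorphic to the product of $C$ with the fiber over $ue_\calP$.
\end{lem}

\begin{proof}
The morphism is $\calB$-equivariant, and by (P2) a subgroup of $\calB$ maps isomorphically onto $\calB ue_\calP$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}(a)}\label{upper}

\subsection{Two factors at Iwahori level}

Consider the Hecke algebra of $W$ over $\mathbb Z[\xi]$, with standard basis $\widetilde T_w$ normalized by $\widetilde T_s^2=1+\xi\widetilde T_s$ for simple reflections $s$. Write $\widetilde T_u\widetilde T_{u'}=\sum_v f^v_{u,u'}\widetilde T_v$. Lusztig \cite[Theorem~7.2]{Lus85} proved that
\begin{equation}\label{lusztig}
\deg_\xi f^v_{u,u'}\leq N\qquad\text{for all }u,u',v.
\end{equation}
His theorem concerns irreducible affine Weyl groups. It extends to $W$, since products of Coxeter groups give tensor products of algebras, and elements of length zero permute the basis.

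Put $I(u,u';v)=Y_\calB(u)\cap vY_\calB(u'^{-1})$. This is the fiber of $Y_\calB(u)\tw Y_\calB(u')$ over $ve_\calB$. The next lemma uses the recursion of \cite{Deo85,Hai25}.

\begin{lem}\label{iwahori}
The variety $I(u,u';v)$ is paved by cells $\bbA^p\times\Gm^q$ with
\[
2p+q=\ell(u)+\ell(u')-\ell(v)\qquad\text{and}\qquad q\leq N.
\]
\end{lem}

\begin{proof}
By induction on $\ell(u')$, we construct a paving which satisfies the equality and for which the sum of $\xi^q$ over all cells is $f^v_{u,u'}$. The inequality then follows from \eqref{lusztig}.

If $\ell(u')=0$, the variety is a point when $v=uu'$ and is empty otherwise. Now let $u'=u''s$ with $s$ simple and $u''<u'$, so that $Y_\calB(u')\cong Y_\calB(u'')\tw Y_\calB(s)$. The new intermediate point of a chain lies on the affine line $vY_\calB(s)$. If $vs>v$, this line lies in $Y_\calB(vs)$. If $vs<v$, it consists of the point $vse_\calB$ and a copy of $\Gm$ in $Y_\calB(v)$; see \cite[Lemma~6.2]{Hai25}. Lemma~\ref{triv} gives
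\[
I(u,u';v)\cong
\begin{cases}
\bbA^1\times I(u,u'';vs)&\text{if }vs>v,\\
I(u,u'';vs)\ \sqcup\ \bigl(\Gm\times I(u,u'';v)\bigr)&\text{if }vs<v,
\end{cases}
\]
where the second line is a partition into a closed and an open subset. Correspondingly, $f^v_{u,u'}$ equals $f^{vs}_{u,u''}$ or $f^{vs}_{u,u''}+\xi f^v_{u,u''}$. Both assertions pass from $u''$ to $u'$.
\end{proof}

\subsection{The general case}

\begin{lem}\label{step}
Let $Z$ be $Y_\calP(w)$ or $X_\calP(w)$, and let $u,v\in W$. Then $\calB ue_\calP\cap vZ$ is paved by cells of torus rank at most $N$. If $Z$ is smooth and projective, this intersection is empty or an affine space.
\end{lem}

\begin{proof}
Take $u$ minimal in $uW_\calP$. The projection $\pi\colon\Fl_\calB\to\Fl_\calP$ maps $Y_\calB(u)$ isomorphically onto $\calB ue_\calP$ \cite[Proposition~4.4]{Hai25}. So the intersection is isomorphic to $Y_\calB(u)\cap v\pi^{-1}(Z)$. Paving $\pi^{-1}(Z)$ by $\calB$-orbits, we obtain a paving by varieties $I(u,u';v)$, and Lemma~\ref{iwahori} applies.

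For the second assertion, let $c\in\Gm$ act on $\Fl_\calP$ by $2\rho^\vee(c)$ composed with the loop rotation $t\mapsto c^mt$, where $m$ is large. The weights on all $U_a\subset\calB$ are positive. By (P2), this action fixes exactly the points $ue_\calP$, and their attracting sets are the $\calB$-orbits. The smooth projective variety $vZ$ is stable under the action. The attracting set in $vZ$ of an isolated rational fixed point is an affine space by \cite{BB73}; see \cite{Hes81} for arbitrary fields.
\end{proof}

We prove Theorem~\ref{thmA}(a) by induction on $r$, the case $r=1$ being trivial. Reversing the chains if necessary, we may assume that either $Z_r$ is smooth and projective, or neither $Z_1$ nor $Z_r$ is. Pave the fiber over $ve_\calP$ according to the $\calB$-orbit of $x_{r-1}$. By Lemma~\ref{triv}, each piece is the product of some $\calB ue_\calP\cap vZ_r^\vee$ with a fiber for $(Z_1,\dots,Z_{r-1})$. In the first case, $d$ is unchanged and the intersection is empty or an affine space. In the second case, $d\geq2$, and Lemma~\ref{step} and induction bound the torus ranks by $N+(d-2)N$. \qed

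\subsection{A dimension estimate}

For $\calP=K$, the following is the usual semismallness inequality.

\begin{lem}\label{dimension}
A nonempty uncompactified fiber $F$ over $ve_\calP$ satisfies
\[
2\dim F\leq\sum_{i=1}^r\dim Y_\calP(w_i)-\dim Y_\calP(v)+(r-1)(N-N_\calP).
\]
\end{lem}

\begin{proof}
The case $r=1$ is clear. Let $r=2$. The longest element of $W_\calP wW_\calP$ has length $\dim Y_\calP(w)+N_\calP$, and we may take $v$ longest in its double coset. The preimage of $F\subset\Fl_\calP$ in $\Fl_\calB$ has dimension $\dim F+N_\calP$. It is the union of the $I(u,u';v)$ with $u\in W_\calP w_1W_\calP$ and $u'\in W_\calP w_2W_\calP$. Lemma~\ref{iwahori} gives $2\dim I(u,u';v)\leq\ell(u)+\ell(u')-\ell(v)+N$, and the claim follows.

For $r>2$, partition $F$ according to $u=\inv(x_0,x_{r-1})$. Each part maps to the fiber for $(u,w_r)$ over $ve_\calP$. The fibers of this map are isomorphic to the fiber for $(w_1,\dots,w_{r-1})$ over $ue_\calP$. Use induction and add the two inequalities.
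\end{proof}

\section{A component made of star-shaped chains}\label{star}

Cellular pavings and cellular stratifications survive extension of the ground field. We may therefore prove all nonexistence statements over an algebraically closed field, and we assume $k=\bar k$ in Sections~\ref{star}--\ref{units}.

We shall consider chains whose members are all joined to the vertex $o$ of the building by long segments. Configurations of trees and webs are a familiar source of components when $\calP=K$; see \cite{FKK13}. The deformations below are modeled on the bending of polygons along diagonals \cite{KM96}. For Mirkovi\'c--Vilonen intersections, Proposition~\ref{key}(c) is close to Kamnitzer's description of the components \cite{Kam10}.

\subsection{Directions at the base vertex}

Call a fixed point $y$ of a partial affine flag variety \emph{regular} if $\alpha(y)\geq1$ for all $\alpha\in\Phi^+$, and put $y^-=w_0y$. For regular $y$, the image of $K\cap\calP_y$ in $G$ is $B$ by (P1). Hence $G\times^B\calB y\to Ky$ is bijective. By (P2) it restricts to an open immersion over the big cell of $\scrF$ containing $b^+$, so by equivariance it is an isomorphism. We obtain a $K$-equivariant morphism
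\[
\beta\colon Ky\longrightarrow\scrF,\qquad \beta(y)=b^+,
\]
which is Zariski-locally trivial, with fiber the affine space $\calB y$.

\begin{lem}\label{opposite}
Let $y,y'$ be regular, possibly in different partial affine flag varieties. Let $x\in Ky$ and $x'\in Ky'$.
\begin{enumerate}
\item[(a)] If $\beta(x)$ and $\beta(x')$ are opposite, then $(x,x')\in K\cdot(y,y'^-)$ and $\calP_x\cap\calP_{x'}\subset K$.
\item[(b)] If they are not opposite, then $\calP_x\cap\calP_{x'}\not\subset K$.
\item[(c)] If $y,y'\in\Fl_\calP$, then $\delta(y,y'^-)=\dim Ky+\dim Ky'-(N-N_\calP)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Acting by $G$, we arrange that $\beta(x)=b^+$ and $\beta(x')=b^-$. By (P2), we can move $x$ to $y$ using the $U_{\alpha+n}$ with $\alpha<0$ and $n\geq1$. This does not change $\beta(x')$. Similarly, we can then move $x'$ to $y'^-$ using the $U_{\alpha+n}$ with $\alpha>0$ and $n\geq1$, and these fix $y$.

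For each root $\alpha$, one of $\alpha(y)$ and $\alpha(y'^-)$ is negative. So an affine root $\alpha+n$ which is nonnegative at both points has $n>0$. The inclusion now follows from (P1).

(b) Suppose the inclusion holds. Choose $g\in LG$ such that $gx$ and $gx'$ are fixed points. Then $T\subset gKg^{-1}$, so $go$ is a fixed point too. Multiplying $g$ on the left by an element of $LT$, we may assume $g\in K$. This reduces us to the case $x=uy$, $x'=u'y'$ with $u,u'\in W_0$. Since $ub^+$ and $u'b^+$ are not opposite, there is a root $\alpha\in u\Phi^+\cap u'\Phi^+$. Then $U_{\alpha-1}$ fixes $x$ and $x'$ but is not contained in $K$, a contradiction.

(c) Suppose $a(y)\geq0>a(o)$ or $a(o)\geq0>a(y'^-)$. In both cases the linear part of $a$ is a positive root, so $a(y)>a(o)>a(y'^-)$. It follows that $\delta(y,y'^-)=\delta(y,o)+\delta(o,y'^-)$, and the last term is $\dim Ky'$. There are $N$ walls through $o$, there are $N_\calP$ through $y$, and none passes through both. Thus $\delta(o,y)-N$ and $\delta(y,o)-N_\calP$ both count the walls strictly separating $o$ from $y$. Since $\delta(o,y)=\dim Ky$, the formula follows.
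\end{proof}

\subsection{The component}\label{component}

Let $\zeta\in\Gr$ be the fixed point located at $2\rho^\vee$ in the apartment; it is regular. Call a fixed point $y\in\Fl_\calP$ \emph{deep} if $\alpha(y)>\alpha'(\zeta)$ for all $\alpha\in\Phi^+$ and $\alpha'\in\Phi$. Deep points exist and are regular.

Let $r\geq2$, choose deep points $y_0,\dots,y_r$, and put $w_i=\inv(y_{i-1},y_i^-)$ for $1\leq i\leq r$. Let $F$ be the uncompactified fiber consisting of the chains with
\[
x_0=y_0,\qquad x_r=y_r^-,\qquad \inv(x_{i-1},x_i)=w_i.
\]
It is open in the corresponding compactified fiber $F^c$.

For $(b_1,\dots,b_{r-1})\in\scrF^{r-1}$, put $b_0=b^+$ and $b_r=b^-$. Define dense open subsets $R^\circ\subset R\subset\scrF^{r-1}$ as follows.
\begin{itemize}
\item On $R$, the flags $b_{i-1}$ and $b_i$ are opposite for $1\leq i\leq r$.
\item On $R^\circ$, the flags $b_1,\dots,b_{r-1}$ are pairwise opposite, and each is opposite to $ub^+$ for every $u\in W_0$.
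\end{itemize}
Let $H\subset Ky_1\times\cdots\times Ky_{r-1}$ be the preimage of $R$, and write $\beta\colon H\to R$ for the projection. By Lemma~\ref{opposite}(a), $H$ is a subvariety of $F$.

\begin{prop}\label{key}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The morphism $\beta\colon H\to R$ is a Zariski-locally trivial bundle of affine spaces.
\item[(b)] The subvariety $H$ is closed in $F$ and is an irreducible component of $F$.
\item[(c)] Every point of $\beta^{-1}(R-R^\circ)$ lies on another irreducible component of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds by construction. In particular, $H$ is smooth and irreducible.

(b) For $x_\bullet\in F$ and $1\leq i\leq r$, write $(x_{i-1},x_i)=g\cdot(y_{i-1},y_i^-)$ with $g\in LG$, and put $c_i(x_\bullet)=go$. This is well defined by Lemma~\ref{opposite}(a). By (P2) and (P3), $g$ can locally be chosen to depend algebraically on $x_\bullet$, so $c_i\colon F\to\Gr$ is a morphism. Again by Lemma~\ref{opposite}(a),
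\[
H=\{x_\bullet\in F\mid c_1(x_\bullet)=\cdots=c_r(x_\bullet)=o\}.
\]
Thus $H$ is closed. Substituting Lemma~\ref{opposite}(c) into Lemma~\ref{dimension}, we find
\[
\dim F\leq\sum_{i=1}^{r-1}\dim Ky_i=\dim H.
\]
So $H$ is a component.

(c) Let $x_\bullet\in\beta^{-1}(R-R^\circ)$ and $b_i=\beta(x_i)$. We show that $x_\bullet$ lies in the closure of $F-H$.

\emph{Case I: $b_i$ and $b_j$ are not opposite for some $0<i<j<r$.} Then $j\geq i+2$. The group $\Gamma=\calP_{x_i}\cap\calP_{x_j}$ is connected by (P1), and is not contained in $K$ by Lemma~\ref{opposite}(b). Hence $\Gamma-K$ is dense in $\Gamma$. For $h\in\Gamma$, the chain
\[
(x_0,\dots,x_i,hx_{i+1},\dots,hx_{j-1},x_j,\dots,x_r)
\]
lies in $F$, and $c_{i+1}$ takes the value $ho$ on it. This chain lies outside $H$ for $h\notin K$, and equals $x_\bullet$ for $h=1$.

\emph{Case II: $b_j$ is not opposite to $ub^+$ for some $0<j<r$ and $u\in W_0$.} Put $\Gamma=\calP_{u\zeta}\cap\calP_{x_j}$. Since $\beta(u\zeta)=ub^+$, the set $\Gamma-K$ is again dense in $\Gamma$.

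Let $U'$ be the product of the $U_a$ with $a(u\zeta)\geq0>a(y_r^-)$. If $a=\alpha+n$ is such a root, then $\alpha(y_r^-)<\alpha(u\zeta)$, which forces $\alpha>0$ because $y_r$ is deep. Then $a(y_0)>a(u\zeta)\geq0$ because $y_0$ is deep. Therefore $U'$ fixes $x_0$.

Apply (P2) to the orbit $\calP_{u\zeta}\,x_r$. For $h$ in an open neighborhood of $1$ in $\Gamma$, there is a unique $g_h\in U'$ with $hx_r=g_hx_r$. It depends algebraically on $h$, and $g_1=1$. As $hx_j=x_j$, the chain
\[
g_h^{-1}\cdot(x_0,\dots,x_j,hx_{j+1},\dots,hx_r)
\]
lies in $F$. On it, $c_1$ and $c_r$ take the values $g_h^{-1}o$ and $g_h^{-1}ho$. So it lies outside $H$ for $h\notin K$, and it equals $x_\bullet$ for $h=1$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}(b)}\label{lower}

For computations in $\scrF$, we replace $G$ by the simply connected cover of its derived group. For a simple root $\alpha$, let $\sigma_\alpha(z)=u_\alpha(z)\dot s_\alpha$ be the image of $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ under the corresponding homomorphism from $\mathrm{SL}_2$. Let $e_\alpha$ be a highest weight vector of the Weyl module with fundamental highest weight $\omega_\alpha$. Let $\lambda_\alpha$ be the linear form giving the coefficient of $e_\alpha$ in the weight decomposition. Then
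\begin{equation}\label{sl2}
\sigma_\alpha(z)e_\alpha=ze_\alpha+\dot s_\alpha e_\alpha,\qquad \sigma_\alpha(z)e_{\alpha'}=e_{\alpha'}\quad(\alpha'\neq\alpha).
\end{equation}

The form in the next lemma is the analogue of the standard volume form on an open Richardson variety; compare \cite{KLS14}.

\begin{lem}\label{form}
Put $m=(r-1)N$. There are nonzero rational functions $A_1,\dots,A_m$ on $R$ such that $d\log A_1\wedge\cdots\wedge d\log A_m$ is nonzero and regular on all of $R$.
\end{lem}

\begin{proof}
Let $(\alpha_1,\dots,\alpha_m)$ be a reduced word for $w_0$, repeated $r-1$ times. Put $g_0=1$ and $g_j=\sigma_{\alpha_1}(z_1)\cdots\sigma_{\alpha_j}(z_j)$. The formulas $b_i=g_{iN}b^+$ identify $\bbA^m$ with the variety of tuples in which $b_{i-1}$ and $b_i$ are opposite for $1\leq i\leq r-1$. Put
\[
\Delta(g)=\prod_{\alpha\text{ simple}}\lambda_\alpha(ge_\alpha).
\]
The flag $gb^+$ is opposite to $b^-$ exactly when $\Delta(g)\neq0$. So $R$ is the open subset $\Delta(g_m)\neq0$ of $\bbA^m$.

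Take $A_j=\lambda_{\alpha_j}(g_je_{\alpha_j})$. By \eqref{sl2}, it is the sum of $z_j\lambda_{\alpha_j}(g_{j-1}e_{\alpha_j})$ and a polynomial in $z_1,\dots,z_{j-1}$. The other factors of $\Delta(g_j)$ and $\Delta(g_{j-1})$ agree. By induction all these polynomials are nonzero, and
\[
A_j^{-1}\,\frac{\partial A_j}{\partial z_j}=\frac{\Delta(g_{j-1})}{\Delta(g_j)}.
\]
The Jacobian matrix of the $A_j$ is triangular. Hence the form equals $dz_1\wedge\cdots\wedge dz_m/\Delta(g_m)$.
\end{proof}

\begin{lem}\label{logcell}
Suppose that $A_1,\dots,A_m$ are nonzero rational functions on $\bbA^p\times\Gm^q$ and that $d\log A_1\wedge\cdots\wedge d\log A_m$ is nonzero and regular there. Then $q\geq m$.
\end{lem}

\begin{proof}
Embed the cell in $(\bbP^1)^{p+q}$, with boundary $D$. Each $d\log A_j$ belongs to $\Omega^1(\log D)$ at the generic point of each component of $D$. Thus the form is a section of the vector bundle $\Omega^m(\log D)$ outside a subset of codimension two, and hence everywhere. Now $\Omega^1(\log D)$ is the direct sum of $\calO^{\oplus q}$ and the pullbacks of $\calO(-1)$ from the first $p$ factors. Its $m$-th exterior power has no nonzero section if $m>q$.
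\end{proof}

Theorem~\ref{thmA}(b) is trivial for $r=1$. For $r\geq2$, consider any cellular paving of the fiber $F$ of Section~\ref{component}. Let $S$ be the cell containing the generic point of $H$. It is irreducible and locally closed, so by Proposition~\ref{key}(b) it is an open subset of $H$. Hence $\beta\colon S\to R$ is smooth, and the form of Lemma~\ref{form} pulls back to a nonzero regular form on $S$. By Lemma~\ref{logcell}, the torus rank of $S$ is at least $(r-1)N$. \qed

\section{Proof of Theorem~\ref{thmB}}\label{units}

The existence assertion in Theorem~\ref{thmB}(a) is part of Theorem~\ref{thmC}(a), which is proved independently in Section~\ref{rankone}. Here we prove the nonexistence assertions.

\subsection{Two lemmas on strata}

In a stratified variety, call a locally closed subset \emph{saturated} if it is a union of strata.

\begin{lem}\label{saturated}
Each irreducible component of a saturated subset is saturated. It contains a dense open stratum, and this stratum meets no other component of the subset.
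\end{lem}

\begin{proof}
Let $C$ be a component of the saturated set $A$, and let $S$ be the stratum containing its generic point. Then $C=\overline S\cap A$, which is saturated. Another component, being saturated, could meet $S$ only by containing it, and would then contain $C$.
\end{proof}

\begin{lem}\label{unitlemma}
Let $S$ be a cell, and let $S\dashrightarrow E$ be a dominant rational map to an irreducible variety. If every unit on $E$ pulls back to a unit on $S$, then $\calO(E)^\times/k^\times$ has rank at most $\dim E$.
\end{lem}

\begin{proof}
The units on $S$ are scalar multiples of Laurent monomials, and distinct monomials are linearly independent. So units which are multiplicatively independent modulo constants are algebraically independent.
\end{proof}

\subsection{Counting divisors}

Fix a simple factor of $G$ of rank $n$. Let $\scrF'$ be the corresponding factor of $\scrF$, and put $N'=\dim\scrF'$. In this subsection, roots and fundamental weights are those of the chosen factor. Put $M=\sum_\omega|W_0\omega|$, where $\omega$ runs over the fundamental weights. We claim that
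\begin{equation}\label{count}
M-n-N'\geq(n-1)^2.
\end{equation}
For fixed $\omega$, the weights $s_\alpha\omega$ with $\alpha>0$ and $\langle\omega,\alpha^\vee\rangle\neq0$ are distinct from each other and from $\omega$. Hence
\[
M-n-N'\geq\sum_{\alpha>0}\bigl(|\operatorname{supp}\alpha|-1\bigr).
\]
For any two nodes of the Dynkin diagram, the sum of the simple roots on the path joining them is a root. The $n-1$ adjacent pairs each contribute $1$ to the right side, and the other pairs each contribute at least $2$. The total is at least $2\binom n2-(n-1)=(n-1)^2$, as claimed.

Let $\calD$ consist of the following prime divisors in $(\scrF')^{r-1}$.
\begin{itemize}
\item For each pair $i<j$, the $n$ components of the locus where the $i$-th and $j$-th flags are not opposite.
\item For each $j$, the $M$ pullbacks under the $j$-th projection of the $W_0$-translates of the Schubert divisors of $\scrF'$.
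\end{itemize}
There are indeed $M$ such translates, because they are the divisors of the extremal weight sections of the fundamental line bundles. The preimage in $\scrF^{r-1}$ of each member of $\calD$ is disjoint from $R^\circ$.

The Picard group of $(\scrF')^{r-1}$ has rank $(r-1)n$. Thus, if $E$ is obtained from $(\scrF')^{r-1}$ by removing all but $e$ members of $\calD$, then
\begin{equation}\label{excess}
\begin{split}
\operatorname{rank}\bigl(\calO(E)^\times/k^\times\bigr)-\dim E
&\geq|\calD|-e-(r-1)(n+N')\\
&\geq n\binom{r-1}2+(r-1)(n-1)^2-e.
\end{split}
\end{equation}

\subsection{Uncompactified fibers}

Suppose that $F$ has a cellular stratification. By Lemma~\ref{saturated} and Proposition~\ref{key}, the dense stratum $S$ of $H$ is contained in $\beta^{-1}(R^\circ)$. So $S$ maps dominantly to the variety $E$ with $e=0$. The right side of \eqref{excess} is then positive unless $r=2$ and $n=1$. Applying Lemma~\ref{unitlemma} for each simple factor proves the necessity in Theorem~\ref{thmB}(a).

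\subsection{Compactified fibers}

Suppose that $F^c$ has a cellular stratification. As $F$ is open in $F^c$, the closure $\overline H$ is a component of $F^c$. Let $S$ be its dense stratum. The projective variety
\[
\widetilde H=\prod_{i=1}^{r-1}G\times^B\overline{\calB y_i}
\]
contains $H$ as a dense open subset, and has a birational morphism $\pi\colon\widetilde H\to\overline H$. Its projection to $\scrF^{r-1}$ extends $\beta$ and is locally trivial with irreducible fibers.

Let $\calD'\subset\calD$ consist of the divisors whose preimages in $\scrF^{r-1}$ meet $R$. Each of the $r$ conditions defining $R$ excludes $n$ members of $\calD$, so $|\calD-\calD'|\leq rn$. Let $E$ be the complement of the members of $\calD'$.

For $D\in\calD'$, the preimage of $D$ in $\widetilde H$ is irreducible and meets $H$. By Proposition~\ref{key}(c), its image under $\pi$ lies in the union of the components of $F^c$ other than $\overline H$. This image therefore misses $S$. Consequently $\pi^{-1}(S)$ maps to $E$, and units on $E$ give units on $\pi^{-1}(S)$. Since $S$ is normal and $\pi$ is proper and birational, these are units on $S$. Lemma~\ref{unitlemma} and \eqref{excess} yield
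\[
n\binom{r-1}2+(r-1)(n-1)^2-rn\leq0.
\]
The left side is nondecreasing in $r\geq2$. It is positive for $(n,r)=(1,5),(2,4),(3,3)$, and for $r=2$ and $n\geq4$. Hence $n+r\leq5$, which proves Theorem~\ref{thmB}(b). \qed

\section{Proof of Theorem~\ref{thmC}}\label{universal}

\subsection{Groups of type $A_1$}\label{rankone}

Here $k$ is arbitrary. By (P2), passage to the adjoint group induces an isomorphism on each Iwahori orbit of $\Fl_\calP$. The induced map of partial affine flag varieties is ind-proper, and it sends each connected component bijectively onto a connected component. It therefore maps each fiber homeomorphically onto a product of fibers for $\PGL_2$. The strata constructed below lie in products of Iwahori orbits, so they lift isomorphically. We may thus assume that $G=\PGL_2$ and, after conjugation, that $\calP$ is $K$ or $\calB$.

The points of $\Gr$ are the vertices of the Bruhat--Tits tree, and the points of $\Fl_\calB$ are its oriented edges. Root the tree at the base edge. The vertices of depth $n$ on a given side of that edge form a $\calB$-orbit. The usual coordinates along a minimal gallery identify this orbit with $\bbA^n$. In them, the $T$-fixed vertex is the origin, and passing to the parent forgets the last coordinate. The same coordinates describe the corresponding orbits of oriented edges.

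Consider a fiber over a fixed point $x_r$. Let $\Sigma$ be the segment spanned by the base edge and $x_r$; its vertices are fixed points. A chain determines a list of vertices, to which we add the two ends of the base edge. This embeds the fiber topologically in a power of $\Gr$. The \emph{shape} of a list is the subtree it spans, up to isomorphisms respecting the listed vertices. Giving the shape is equivalent to giving all distances between listed vertices.

These distances determine the relative positions. So the fiber is a finite disjoint union of locally closed sets $S_\calT$, one for each shape $\calT$ which occurs. The points of $S_\calT$ correspond to all embeddings of $\calT$ in the Bruhat--Tits tree which extend the inclusion of $\Sigma$.

Such an embedding is given by the last coordinates of the vertices of $\calT-\Sigma$. These are regular functions on $S_\calT$, since each vertex is a listed vertex or an ancestor of one. The only condition is that children of the same vertex have distinct last coordinates, where a child in $\Sigma$ has last coordinate $0$. A vertex with $m$ children outside $\Sigma$ therefore contributes a factor $\Conf_m(\Gm)$ if it has a child in $\Sigma$, and a factor $\Conf_m(\bbA^1)$ otherwise. If $r=2$, then $\calT$ is obtained from $\Sigma$ by attaching a single path, so always $m\leq1$.

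It remains to prove the closure relations. Consider all graph homomorphisms from $\calT$ to the Bruhat--Tits tree which extend the inclusion of $\Sigma$. They form an iterated $\bbP^1$-bundle, in which the embeddings are open and dense. Hence the closure of $S_\calT$ consists of the lists which come from such homomorphisms.

Suppose one list of shape $\calT'$ comes from a homomorphism $\phi$. A tree retracts by a graph homomorphism onto any subtree containing an edge. Composing $\phi$ with a retraction onto the subtree spanned by the list, we get a homomorphism $\calT\to\calT'$ respecting $\Sigma$ and the listed vertices. Composing this with the embeddings of $\calT'$ shows that all of $S_{\calT'}$ lies in the closure of $S_\calT$. This proves Theorem~\ref{thmC}(a). \qed

\subsection{Configurations of flags}

For the rest of this section, $k$ is algebraically closed. Call a locally closed subset of $\scrF^n$ a \emph{configuration space} if membership in it depends only on the pairwise relative positions of the $n$ flags.

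\begin{prop}\label{config}
Let $C$ be an irreducible component of a configuration space in $\scrF^n$, and let $r\geq2n+2$. Every stratification of $F$ or of $F^c$ has a stratum stably birational to $C$.
\end{prop}

\begin{proof}
A stratification of $F^c$ restricts to one of the open subset $F$, and nonempty restrictions of strata keep their birational types. So it suffices to treat $F$. Define
\[
\gamma\colon H\longrightarrow\scrF^n,\qquad x_\bullet\longmapsto\bigl(\beta(x_2),\beta(x_4),\dots,\beta(x_{2n})\bigr).
\]
This is the restriction to an open subset of a Zariski-locally trivial fibration with irreducible rational fiber. It is surjective, since no two of the indices $0,2,\dots,2n,r$ are consecutive and the remaining flags can be chosen generically. Thus, for irreducible locally closed $A\subset\scrF^n$, the preimage $\gamma^{-1}(A)$ is irreducible, has the same codimension as $A$, and is stably birational to $A$.

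For $i\neq j$ and $u\in W_0$, let $D_{ij}(u)\subset H$ be the preimage of the locus where the $i$-th and $j$-th flags have relative position at most $u$. It is closed and irreducible, of codimension $N-\ell(u)$. We show by descending induction on $\ell(u)$ that it is saturated. For $u=w_0$ it is the component $H$.

If $\ell(u)=N-1$, then by Proposition~\ref{key}(c) the divisor $D_{ij}(u)$ lies in the intersection of $H$ with the union of the other components of $F$. This intersection is a proper closed saturated subset of $H$. So $D_{ij}(u)$ is one of its components, and Lemma~\ref{saturated} applies.

If $\ell(u)\leq N-2$, then $u$ is covered by two distinct elements $u',u''$, because Bruhat intervals of length two have four elements. By dimension, $D_{ij}(u)$ is a component of $D_{ij}(u')\cap D_{ij}(u'')$, and Lemma~\ref{saturated} applies again.

It follows that the preimage of any configuration space is saturated. By Lemma~\ref{saturated}, its component $\gamma^{-1}(C)$ has a dense stratum.
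\end{proof}

\subsection{Configurations in the projective plane}

Consider a finite incidence structure in which every line contains at least two points. A \emph{realization} assigns distinct points of $\bbP^2$ to its points, and lines of $\bbP^2$ to its lines, so that exactly the prescribed incidences hold. We need the following birational form of Mn\"ev's universality theorem \cite{Mne88,LV12}, and we recall the classical argument.

\begin{lem}\label{mnev}
For $V$ as in Theorem~\ref{thmC}(b), there is an incidence structure whose variety of realizations has an irreducible component birational to $V\times\PGL_3$.
\end{lem}

\begin{proof}
We may assume that $V$ is a geometric component of an integral closed subscheme $V_0\subset\bbA^m$ over the prime field. Write its equations as $P_j(z)=Q_j(z)$, with nonnegative integer coefficients.

In the projective plane over the function field of $V_0$, start with the standard frame and the points $(z_i,0)$ on the first coordinate axis. Von Staudt's constructions compute the sum and the product of any two finite points of this axis, by joining distinct points and intersecting distinct lines. Use them to compute all $P_j(z)$ and $Q_j(z)$. Take the incidence structure formed by the points which occur and all lines joining two of them.

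Every realization is a unique $\PGL_3$-translate of one having the standard frame. The latter repeats the constructions step by step, so it is determined by the coordinates $z\in k^m$ of the initial points. We have $z\in V_0$, since $P_j$ and $Q_j$ are represented by the same point. Conversely, over a dense open subset of $V_0$ the constructions give a realization, depending algebraically on $z$.
\end{proof}

We now find a plane in $\scrF$, using the notation of Section~\ref{lower}. Since $G$ has a simple factor of rank at least two, there are simple roots $\alpha,\alpha'$ with $\langle\alpha,\alpha'^\vee\rangle=-1$. Put
\[
\lambda=\lambda_\alpha,\qquad e_0=e_\alpha,\qquad e_1=\dot s_\alpha e_0,\qquad e_2=\dot s_{\alpha'}e_1.
\]
The three vectors have weights $\omega_\alpha$, $\omega_\alpha-\alpha$, and $\omega_\alpha-\alpha-\alpha'$.

Call a flag a \emph{point flag} if it lies in $Bs_{\alpha'}s_\alpha b^+$. Such a flag is $gb^+$ with $g=\sigma_{\alpha'}(z_1)\sigma_\alpha(z_2)$ for a unique $(z_1,z_2)\in\bbA^2$, and
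\[
ge_0=z_2e_0+z_1e_1+e_2.
\]
Call a flag a \emph{line flag} if it is opposite to $b^+$. Such a flag is $u^{-1}b^-$ for a unique $u\in U$. Declare the two flags \emph{incident} if $\lambda(uge_0)=0$, that is, if
\begin{equation}\label{line}
z_2+\lambda(ue_1)z_1+\lambda(ue_2)=0.
\end{equation}
This depends only on their relative position, because the function $h\mapsto\lambda(\dot w_0he_0)$ is semi-invariant under $B\times B$.

Normalize $u_{\alpha+\alpha'}(c)=\dot s_{\alpha'}u_\alpha(c)\dot s_{\alpha'}^{-1}$, and write $u=u'u_\alpha(c)u_{\alpha+\alpha'}(c')$ with $u'$ in the product of the other positive root groups. Then
\[
ue_1=u'(e_1+ce_0),\qquad ue_2=u'(e_2+c'e_0),
\]
where we use that $\omega_\alpha-\alpha'$ is not a weight. Neither $\alpha$ nor $\alpha+\alpha'$ is a sum of the other positive roots, so $\lambda(ue_1)=c$ and $\lambda(ue_2)=c'$. By \eqref{line}, the variety of line flags is the product of $\bbA^{N-2}$ with the variety of nonvertical lines in $\bbA^2$, and incidence has its usual meaning. This holds in every characteristic.

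Take the incidence structure of Lemma~\ref{mnev}. Consider tuples consisting of a base flag, one flag for each point, and one flag for each line. Impose the following conditions after moving the base flag to $b^+$: the points give distinct point flags, the lines give line flags, and exactly the prescribed incidences hold. This defines a configuration space.

Its projection to the base flag is Zariski-locally trivial, by $G$-equivariance. The fiber is the product of an affine space with the open set of realizations having no point at infinity and no vertical line. That open set meets every component of the variety of realizations, since the components are $\PGL_3$-stable. So the configuration space has a component stably birational to $V$. Proposition~\ref{config} now proves Theorem~\ref{thmC}(b). \qed

\section{Application to Mirkovi\'c--Vilonen intersections}\label{MV}

Take $\calP=K$. Let $\mu$ be dominant, and let $\lambda$ be a weight of the complex representation of the dual group with highest weight $\mu$. For all other $\lambda$, the intersection $LUx_\lambda\cap Kx_\mu$ is empty. By \cite[Proposition~10.1]{Hai25}, which rests on \cite{HKM12}, we have
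\begin{equation}\label{stable}
LUx_\lambda\cap Kx_\mu=\calP_yx_\lambda\cap Kx_\mu
\end{equation}
for every fixed point $y\in\Gr$ such that $\alpha(y)$ is sufficiently large for all $\alpha\in\Phi^+$. The right side is an uncompactified fiber with two factors. Theorems~\ref{thmA}(a) and~\ref{thmC}(a) therefore give the existence assertions of Corollary~\ref{corD}.

For the converse assertions, take $r=2$ and $y_1=y_2$ in Section~\ref{component}. Then
\[
F=\calP_{y_0}y_1^-\cap\calP_{y_1^-}y_1.
\]
Translate by an element of $LT$ which moves $y_1^-$ to $o$. Keeping $y_1$ fixed and taking $y_0$ sufficiently deep, we see from \eqref{stable} that $F$ becomes a Mirkovi\'c--Vilonen intersection with $\lambda=0$. The arguments of Sections~\ref{lower} and~\ref{units} apply to every choice of deep points. Hence every cellular paving of $F$ has a cell of torus rank at least $N$, and $F$ has no cellular stratification if $G$ has a simple factor of rank at least two. \qed

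\begin{rmk}
Here is a small example which can be checked by hand. Let $G=\mathrm{SL}_3$, $\lambda=0$, and $\mu=(2,0,-2)$. The intersection consists of the matrices
\[
u=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix},\qquad a,b,c\in t^{-1}k[t^{-1}],
\]
such that $u$ and $u^{-1}$ both have a pole of order exactly two. Write $a=a_1t^{-1}+a_2t^{-2}$, and similarly for $b$ and $c$. There are three components, given by $a=0$, by $b=0$, and by $a_2=b_2=0$. On the complement of the first two we have $a_1b_1c_2(a_1b_1-c_2)\neq0$. So on the dense stratum of the third component, $c_2/(a_1b_1)$ is a nonconstant regular function which omits the values $0$ and $1$. No cell carries such a function.
\end{rmk}

\end{document}
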